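\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LT}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator*{\avg}{avg}

\title[A short proof of the structure of lower tails]{A short proof of the structure of lower tails in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

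\begin{document}

\begin{abstract}
We consider a sparse Erd\H{o}s--R\'enyi random graph conditioned to contain few copies of a fixed graph. Chin proved that, if the deficit is not too large, the conditioned graph has the subgraph counts of an Erd\H{o}s--R\'enyi graph of lower density. We give a short self-contained proof, valid for a wider range of deficits. One variance computation replaces the entropy increment scheme of Kozma and Samotij. The minimization of a function of a fixed number of real variables replaces the stability analysis of the variational problem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns random graphs with unusually few copies of a fixed graph. Write $N_H(G)$ for the number of copies of $H$ in $G$, and abbreviate $N_H(G(n,p))$ to $N_H(p)$. Given a graph $H'$ and $\eta\in(0,1)$, let $G_\LT$ have the law of $G(n,p)$ conditioned on
\[
\LT=\LT_p(H',\eta)\coloneqq\{G: N_{H'}(G)\le \eta\,\E N_{H'}(p)\}.
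\]
The obvious way to lose copies of $H'$ is to lower the edge probability from $p$ to $q=\eta^{1/e(H')}p$. Does $G_\LT$ look like $G(n,q)$?

For constant $p$, Chatterjee and Varadhan \cite{CV} reduced both the probability of $\LT$ and the structure of $G_\LT$ to an entropy variational problem. Kozma and Samotij \cite{KS} used an entropy increment argument to show that this problem governs $\log\P(\LT)$ whenever $p\gg n^{-1/m_2(H')}$, where $m_2$ is the $2$-density. Zhao \cite{Zhao} showed that the sparse limit of the problem has a constant solution when $\eta$ exceeds a threshold $\eta_{H'}<1$. Chin \cite{Chin} proved a quantitative stability version of Zhao's theorem and combined it with the increment argument. He concluded that for $\eta>\eta_{H'}$ the subgraph counts of $G_\LT$ are those of $G(n,q)$.

More recently, Chin \cite{Chin26} showed for nonbipartite $H'$ and every $\eta$ that $G_\LT$ is close in cut distance to the set of minimizers. That proof uses graphon compactness and again takes the results of \cite{KS} as input. For further recent work, see \cite{HL} on triangles and \cite{JPPS,KP} on the critical regime $p=\Theta(n^{-1/m_2(H')})$.

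\subsection{Main Results}
We prove the main theorem of \cite{Chin} in the following form. Beyond elementary probability, the proof uses only Harris's inequality and the chain rule for relative entropy.

\begin{theorem}\label{thm:main}
Let $H$ and $H'$ be graphs with $k=e(H')\ge1$, and put $m=\max\{m_2(H),m_2(H')\}$. Let $\eta\in(0,1)$, $r=\eta^{1/k}$ and $\lambda=r^{1-k}\log(1/r)$. Assume that
\begin{equation}\label{eq:range}
\lambda<\ee,\qquad\text{or}\qquad k\ge3\ \text{ and }\ \lambda\le3.6.
\end{equation}
Then for every $\epsilon>0$ there is an $L=L(\epsilon,\eta,H,H')$ such that, for $Ln^{-1/m}\le p\le 1/L$ and $q=rp$,
\[
\P\bigl(|N_H(G_\LT)-\E N_H(q)|>\epsilon\,\E N_H(q)\bigr)<\epsilon.
\]
\end{theorem}

Condition \eqref{eq:range} holds for all $\eta>\eta_{H'}$. This is true both for the general threshold defined in \cite{Chin} and for the value $0.1012\ldots$ quoted there for triangles; see Fact~\ref{fact:range}.

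\begin{remark}
The bound $p\le1/L$ makes explicit the assumption $p=o(1)$ under which \cite[Section~4]{Chin} works. Some upper bound on $p$ is necessary. Take $H'=K_3$, $H=K_2$ and $\eta=1/2$, fix a large $n$, and let $p\to1$. The balanced complete $5$-partite graph has triangle density about $12/25$, so it lies in $\LT$. With probability tending to $1$, the graph $G_\LT$ has at least as many edges as this graph. Its edge density is then at least $4/5>1.007q$.
\end{remark}

The cut norm statement of \cite{Chin} follows as well, by way of a coupling. For an $n\times n$ matrix $A$, let $\|A\|_\square=n^{-2}\max_{S,T\subseteq[n]}|\sum_{i\in S,j\in T}A_{ij}|$, and identify graphs with their adjacency matrices.

\begin{corollary}\label{cor:cut}
Assume \eqref{eq:range}. For every $\epsilon>0$ there is an $L$ such that, for $Ln^{-1/m_2(H')}\le p\le1/L$, the graphs $G_\LT$ and $G(n,q)$ can be coupled to differ in at most $\epsilon n^2p$ edges in expectation. If $H'$ has two adjacent edges, so that $np\ge L$, then also $\P(\|G_\LT-q\|_\square>\epsilon p)<\epsilon$.
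\end{corollary}

\subsection{Proof Overview}
We reveal the status of a small random set of pairs, then of another, and so on. Let $x^i$ be the vector of conditional edge probabilities, divided by $p$, after $i$ rounds. The proofs in \cite{KS,Chin,Chin26} search for a single conditioning under which the edges of a typical copy of $H'$ are nearly independent. This search is what requires the entropy increment and a sharpened Pinsker inequality.

We avoid the search by using a \emph{different} round for each edge of $H'$. The number of ways to extend a pair $e$ to a copy of $H'$ can be estimated from one fresh sample. Once that sample is revealed, the estimate is known, so the indicator of $e$ may be replaced by its conditional expectation. After $k$ such steps, the expected $H'$-density of $G_\LT$ has become that of the tuple $(x^1,\dots,x^k)$.

These vectors are not known to be close to each other. This does not matter, because we solve the variational problem on one copy of $H'$ at a time. On one copy it is a problem in $k$ real variables with unique minimizer $(r,\dots,r)$, and stability follows from the compactness of $[0,1]^k$. Hence each $x^i$ is close to $r$. The same replacement then gives the first two moments of $N_H(G_\LT)$.

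Several ingredients come from earlier work. Conditioning on random sets of edges and the standard estimates of Section~\ref{sec:prelim} are used in \cite{KS}, and the final second moment step is from \cite{Chin}. Replacing sparse factors by bounded ones, one at a time, is a familiar device in transference arguments \cite{CG,CFZ}. The closest relative of Lemma~\ref{lem:sample} is Nenadov's construction of dense models \cite[Section~3]{Nen26}, which builds on \cite{Nen21}. It also estimates extension counts from a fresh sample at each step, with the same kind of variance bound. Here conditional expectations serve as the model, so we need no such construction, no deletion method and no union bound. The threshold $\lambda=\ee$ appears in work of Kwan and Pham \cite[Theorem~1.5]{KP}. They show, for strictly $2$-balanced graphs, that a constant minimizes the graphon version of the function in Lemma~\ref{lem:min} when $\lambda\le\ee$. We claim no novelty for that range of the lemma.

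\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and proves two standard estimates. Section~\ref{sec:sample} carries out the replacement, and Section~\ref{sec:stability} treats the $k$-variable problem. Theorem~\ref{thm:main} and Corollary~\ref{cor:cut} are proved in Section~\ref{sec:proof}. Section~\ref{sec:discussion}, which is not needed for either, extends both to the interior of the whole phase in which the constant is optimal.

\section{Preliminaries}\label{sec:prelim}

It suffices to show that $N_H(G_\LT)/\E N_H(q)\to1$ in probability along every sequence of pairs $(n,p)$ with $p\to0$ and $pn^{1/m}\to\infty$. Indeed, counterexamples for $L=1,2,\dots$ would form such a sequence. We fix one, and all asymptotic notation refers to it. Let $\V=\binom{[n]}2$. The symbol $\avg$ denotes a uniform average, and $\avg_e$ runs over $e\in\V$.

\begin{definition}[$2$-density]
Let $m_2(F)$ be the maximum of $(e(J)-1)/(v(J)-2)$ over subgraphs $J\subseteq F$ with $e(J)\ge2$, and let $m_2(F)=1/2$ if there are none.
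\end{definition}

Thus $m\ge1/2$, so $n^2p\to\infty$. Moreover, $m_2(F)\le m$ if and only if
\begin{equation}\label{eq:m2}
e(J)-1\le m\,(v(J)-2)\qquad\text{for all }J\subseteq F\text{ with }e(J)\ge1.
\end{equation}

\begin{definition}[Densities]
For a graph $F$ with edges $f_1,\dots,f_\ell$ and vectors $z^1,\dots,z^\ell\in\mathbb R^\V$, put
\[
t_F(z^1,\dots,z^\ell)=\avg_\varphi\prod_{i=1}^\ell z^i_{\varphi(f_i)},
\]
where $\varphi$ runs over the injections $V(F)\to[n]$. We write $t_F(z)$ for $t_F(z,\dots,z)$.
\end{definition}

\begin{definition}[Conditional marginals]
Let $Y\in\{0,1\}^\V$ be the edge indicator vector of $G_\LT$. Put $y=Y/p$, and $y_A=\prod_{e\in A}y_e$ for $A\subseteq\V$. For $W\subseteq\V$, let $Y|_W=(Y_w)_{w\in W}$ and
\[
x^W_e=\one_{e\notin W}\,\E\bigl[\,y_e\bigm| Y|_W\bigr].
\]
\end{definition}

In this notation $t_F(y)=N_F(G_\LT)/\E N_F(p)$. In particular, $t_{H'}(y)\le\eta$ always.

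\begin{lemma}\label{lem:harris}
For all $A,W\subseteq\V$ we have $\E y_A\le1$ and $x^W\in[0,1]^\V$.
\end{lemma}

\begin{proof}
Harris's inequality \cite{Harris} says that conditioning a product measure on a decreasing event cannot raise the probability of an increasing event. The event $\LT$ is decreasing, and it remains so after the coordinates in $W$ are fixed.
\end{proof}

We measure entropy by $h(x)=x\log x-x+1$. On $[0,1]$ this function is convex, and $0\le h\le h(0)=1$.

\begin{lemma}\label{lem:entropy}
Order $\V$ arbitrarily and let $z_e=\E[\,y_e\mid Y_f,\ f<e\,]$. Uniformly in the ordering and in $W\subseteq\V$,
\[
\avg_e\E h(z_e)\le h(r)+o(1)\qquad\text{and}\qquad
\avg_e\E h(x^W_e)\le h(r)+\frac{|W|}{|\V|}+o(1).
\]
\end{lemma}

\begin{proof}
Fix $s\in(0,r)$. By Markov's inequality, $G(n,sp)$ lies in $\LT$ with probability at least $1-(s/r)^k>0$. With probability $1-o(1)$ it has $(s+o(1))p|\V|$ edges. A graph $G$ with this many edges satisfies
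\[
\frac{\P(G(n,p)=G)}{\P(G(n,sp)=G)}
=s^{-e(G)}\Bigl(\frac{1-p}{1-sp}\Bigr)^{|\V|-e(G)}
=\exp\bigl(-(h(s)+o(1))p|\V|\bigr).
\]
Summing over such $G\in\LT$ and then letting $s\uparrow r$ gives
\[
D\coloneqq-\log\P(G(n,p)\in\LT)\le(h(r)+o(1))p|\V|.
\]
Now $D$ is the relative entropy of $G_\LT$ with respect to $G(n,p)$. By the chain rule and the inequality $a\log(a/b)\ge a-b$,
\[
D=\sum_e\E\Bigl[pz_e\log z_e+(1-pz_e)\log\frac{1-pz_e}{1-p}\Bigr]\ge p\sum_e\E h(z_e).
\]
This proves the first bound. For the second, choose an ordering in which $W$ comes first. Jensen's inequality gives $\E h(x^W_e)\le\E h(z_e)$ for $e\notin W$, while $h(x^W_e)=1$ for $e\in W$.
\end{proof}

\section{Sampling}\label{sec:sample}

In this section we replace the unbounded vector $y$ by bounded vectors of conditional marginals. Put $\alpha=(pn^{1/m})^{-1/2}$, so that $\alpha\to0$ and $\alpha pn^{1/m}\to\infty$. Let $S_1,S_2,\dots$ be random subsets of $\V$, independent of each other and of $Y$, each containing every element independently with probability $\alpha$. Set
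\[
W_i=S_1\cup\dots\cup S_i,\qquad \F_i=\sigma(S_1,\dots,S_i,Y|_{W_i}),\qquad x^i=x^{W_i}\in[0,1]^\V.
\]
Since the samples are independent of $Y$, we have
\begin{equation}\label{eq:cond}
x^i_e=\E[\,y_e\one_{e\notin W_i}\mid\F_i\,],
\end{equation}
and Lemma~\ref{lem:entropy} gives, uniformly in $i$,
\begin{equation}\label{eq:entropy}
\avg_e\E h(x^i_e)\le h(r)+i\alpha+o(1).
\end{equation}

\begin{lemma}\label{lem:sample}
Fix an integer $j\ge0$ and a graph $F$ with edges $f_1,\dots,f_\ell$ and $m_2(F)\le m$. Then
\[
\E\,t_F(y)=\E\,t_F(x^{j+1},\dots,x^{j+\ell})+o(1).
\]
\end{lemma}

\begin{proof}
We replace the arguments of $t_F(y,\dots,y)$ from left to right. Consider step $i$, and abbreviate $S=S_{j+i}$, $W=W_{j+i}$ and $x=x^{j+i}$. Fix $e\in\V$, and let $\varphi$ and $\psi$ range over the injections that send $f_i$ to $e$. Define
\[
w_\varphi=\prod_{a<i}x^{j+a}_{\varphi(f_a)},\qquad
B_\varphi=\{\varphi(f_a):a>i\},\qquad
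\chi_\varphi=\alpha^{-|B_\varphi|}\one_{B_\varphi\subseteq S}.
\]
The weighted density of extensions of $e$, and its estimate from the sample $S$, are
\[
d=\avg_\varphi w_\varphi\,y_{B_\varphi},\qquad
\hat d=\avg_\varphi w_\varphi\,y_{B_\varphi}\,\chi_\varphi.
\]
Step $i$ changes the expected density by the average over $e$ of $\E[x_ed]-\E[y_ed]$. So it suffices to show, uniformly in $e$, that
\begin{equation}\label{eq:chain}
\E[y_ed]=\E[y_e\hat d]=\E[y_e\one_{e\notin W}\hat d]+o(1)=\E[x_e\hat d]+o(1)=\E[x_ed]+o(1).
\end{equation}

The weights $w_\varphi$ lie in $[0,1]$ and are $\F_{j+i-1}$-measurable. Hence $S$ is independent of the pair $(Y,(w_\varphi)_\varphi)$, and the first equality follows from $\E\chi_\varphi=1$. Since $e\notin B_\varphi$, the variables $Y$, $\one_{e\in W}$ and $\chi_\varphi$ are independent. Lemma~\ref{lem:harris} therefore gives the second equality:
\[
0\le\E[y_e\one_{e\in W}\hat d]\le\P(e\in W)\avg_\varphi\E y_{B_\varphi\cup\{e\}}\le(j+i)\alpha.
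\]
The third equality follows from \eqref{eq:cond}. Indeed, $y_{B_\varphi}\chi_\varphi$ is determined by $S$ and $Y|_S$, so $\hat d$ is $\F_{j+i}$-measurable.

As $0\le x_e\le1$, the last equality will follow from $\E(\hat d-d)^2=o(1)$. Write $c=c(\varphi,\psi)=|B_\varphi\cap B_\psi|$, so that $y_{B_\varphi}y_{B_\psi}=p^{-c}y_{B_\varphi\cup B_\psi}$. By independence and Lemma~\ref{lem:harris},
\[
\E(\hat d-d)^2
=\avg_{\varphi,\psi}\E[w_\varphi w_\psi y_{B_\varphi}y_{B_\psi}]\operatorname{Cov}(\chi_\varphi,\chi_\psi)
\le\avg_{\varphi,\psi}p^{-c}(\alpha^{-c}-1).
\]
Pairs with $c=0$ contribute nothing. If $c\ge1$, the edges that $\psi$ sends into $\{e\}\cup(B_\varphi\cap B_\psi)$ form a subgraph $J\subseteq F$ with $c+1$ edges, including $f_i$, and no isolated vertices. For given $\varphi$ and $J$, this happens for an $O(n^{2-v(J)})$ fraction of the maps $\psi$, because $\psi$ must send $V(J)$ into the image of $\varphi$. By \eqref{eq:m2}, each of the boundedly many $J$ contributes
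\[
O\bigl(n^{2-v(J)}(\alpha p)^{1-e(J)}\bigr)=O\bigl((\alpha pn^{1/m})^{1-e(J)}\bigr)=o(1).\qedhere
\]
\end{proof}

\section{Stability on a single copy}\label{sec:stability}

The only stability statement that we need concerns $k$ random numbers, which may depend on each other arbitrarily.

\begin{proposition}\label{prop:stability}
Assume \eqref{eq:range}. Suppose a sequence of random vectors $\xi\in[0,1]^k$ satisfies $\E\prod_i\xi_i\le\eta+o(1)$, and $\E h(\xi_i)\le h(r)+o(1)$ for every $i$. Then $\E|\xi_i-r|\to0$ for every $i$.
\end{proposition}

We combine the hypotheses using $\lambda$ as a Lagrange multiplier.

\begin{lemma}\label{lem:min}
Assume \eqref{eq:range}. Then $(r,\dots,r)$ is the unique minimizer on $[0,1]^k$ of
\[
\Psi(\xi)=\sum_{i=1}^k h(\xi_i)+\lambda\prod_{i=1}^k\xi_i.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a minimizer. For $c\ge0$, the function $h(x)+cx$ has its unique minimum on $[0,1]$ at $\ee^{-c}$. Hence $\xi_i=\ee^{-u_i}$, where $u_i=\lambda\prod_{j\ne i}\xi_j>0$. In particular $g(t)=t\ee^{-t}$ takes the same value $\lambda\prod_j\xi_j$ at every $u_i$.

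Let $a=\min_iu_i$, $b=\max_iu_i$ and $T(t)=\lambda\ee^{-(k-1)t}$, so that $b\le T(a)$. The function $T$ is nonincreasing, and its unique fixed point is $u=\log(1/r)$. If $a=b$, then $a=T(a)$, so $a=u$ and we are done.

Suppose that $a<b$. Then $k\ge2$, and $a<T(a)$ forces $a<u$. The function $g$ increases strictly up to $1$ and decreases afterwards. Since $g(a)=g(b)$, we get $b>1$ and so $g(T(a))\le g(b)=g(a)$. Thus
\[
\gamma(t)\coloneqq\log\frac{g(t)}{g(T(t))}=\log\frac t\lambda+(k-2)t+T(t)
\]
satisfies $\gamma(a)\ge0=\gamma(u)$. To reach a contradiction, we show that $\gamma'>0$ on $(0,\infty)$. With $z=(k-1)t$,
\[
\frac{\ee^z\gamma'(t)}{k-1}=\Bigl(\frac1z+\frac{k-2}{k-1}\Bigr)\ee^z-\lambda.
\]
The first term on the right is at least $\ee^z/z\ge\ee$. If $k\ge3$, the bound $\ee^z\ge1+z+z^2/2\ge2z+\frac12$ shows that it is also at least
\[
\Bigl(\frac1z+\frac12\Bigr)\Bigl(2z+\frac12\Bigr)=\frac94+z+\frac1{2z}\ge\frac94+\sqrt2>3.6.
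\]
So $\gamma'>0$ in both cases of \eqref{eq:range}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
The nonnegative variable $\Psi(\xi)-\Psi(r,\dots,r)$ has expectation $o(1)$. By Lemma~\ref{lem:min} and compactness, for each $\delta>0$ it is bounded below by a positive constant whenever $|\xi_i-r|\ge\delta$. Markov's inequality gives $\P(|\xi_i-r|\ge\delta)\to0$, which suffices because $\xi_i$ is bounded.
\end{proof}

We finish the section by comparing \eqref{eq:range} with the hypothesis of \cite{Chin}. There, following \cite{Zhao}, the threshold $\eta_{H'}$ is defined as the solution $\eta\in(0,1)$ of
\begin{equation}\label{eq:threshold}
h(\eta^{1/\eta})=h(r)+r\log r\,\bigl(\log(\eta^{1/\eta})-\log r\bigr),\qquad r=\eta^{1/k}.
\end{equation}

\begin{fact}\label{fact:range}
Condition \eqref{eq:range} holds for all $\eta\in[\eta_{H'},1)$. When $k=3$, it holds for all $\eta\in[0.1,1)$.
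\end{fact}

\begin{proof}
Since $\lambda$ decreases with $\eta$, we only check the left endpoints. Put $u=\log(1/r)$ and $\tau=\log(1/\eta)$, so that $\lambda=u\ee^{-u}\ee^\tau$. The right side of \eqref{eq:threshold} equals $1-\ee^{-u}(1+u+u^2)+\lambda\tau$, and the left side is at most $1$. So at $\eta=\eta_{H'}$ we have $\lambda\tau\le\ee^{-u}(1+u+u^2)\le2$. If $\tau\ge1$, this gives $\lambda\le2$. If $\tau<1$, then $\lambda<u\ee^{1-u}\le1$. Finally, for $k=3$ and $\eta=0.1$ we have $\lambda=\frac13\,10^{2/3}\log10=3.56\ldots$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first apply Lemma~\ref{lem:sample} to $H'$ in order to locate the marginals.

\begin{lemma}\label{lem:marginals}
For every fixed $j\ge0$ we have $\avg_e\E|x^{j+1}_e-r|\to0$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_k$ be the edges of $H'$. Choose an injection $\varphi\colon V(H')\to[n]$ uniformly at random, independently of everything else, and put $\xi_i=x^{j+i}_{\varphi(f_i)}$. Each $\varphi(f_i)$ is uniform on $\V$, so $\E h(\xi_i)\le h(r)+o(1)$ by \eqref{eq:entropy}. By Lemma~\ref{lem:sample},
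\[
\E\prod_i\xi_i=\E\,t_{H'}(y)+o(1)\le\eta+o(1).
\]
Proposition~\ref{prop:stability} gives $\E|\xi_1-r|\to0$, which is the claim.
\end{proof}

Applying Lemma~\ref{lem:sample} to other graphs now computes their expected counts.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For numbers in $[0,1]$ we have $|\prod_ia_i-\prod_ib_i|\le\sum_i|a_i-b_i|$. Lemmas~\ref{lem:sample} and~\ref{lem:marginals} therefore give
\begin{equation}\label{eq:mean}
\E\,t_F(y)\to r^{e(F)}\qquad\text{for every fixed $F$ with }m_2(F)\le m.
\end{equation}
This applies to $H$, and also to the disjoint union $H\sqcup H$. Indeed, suppose $J\subseteq H\sqcup H$ has edges in both copies of $H$. Adding \eqref{eq:m2} for its two parts gives $e(J)-1\le m(v(J)-4)+1\le m(v(J)-2)$, as $m\ge1/2$.

Expand $t_H(y)^2$ as an average over pairs of injections. The pairs with disjoint images contribute at most $t_{H\sqcup H}(y)$. In any other pair, the two copies of $H$ intersect in a copy of some $J\subseteq H$ with $v(J)\ge1$. For each $J$, these pairs form an $O(n^{-v(J)})$ fraction of all pairs, and each term has expectation at most $p^{-e(J)}$ by Lemma~\ref{lem:harris}. Now $n^{v(J)}p^{e(J)}\to\infty$: it is at least $n$ if $e(J)=0$, and at least $n^2p$ otherwise, by \eqref{eq:m2}. Hence
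\[
\E\bigl[t_H(y)^2\bigr]\le\E\,t_{H\sqcup H}(y)+o(1)=r^{2e(H)}+o(1).
\]
So $t_H(y)$ has mean $r^{e(H)}+o(1)$ and variance $o(1)$. By Chebyshev's inequality, $N_H(G_\LT)/\E N_H(q)=t_H(y)/r^{e(H)}\to1$ in probability.
\end{proof}

For the corollary we use Marton's sequential coupling \cite{Marton} together with the inequality
\begin{equation}\label{eq:convex}
h(x)\ge h(r)+(x-r)\log r+\tfrac12(x-r)^2\qquad(0\le x\le1),
\end{equation}
which holds because $h''\ge1$ on $(0,1]$.

\begin{proof}[Proof of Corollary~\ref{cor:cut}]
We again argue along a sequence, now with $m=m_2(H')$. Let $z_e$ be as in Lemma~\ref{lem:entropy}; it lies in $[0,1]$ by Lemma~\ref{lem:harris}. Taking $F=K_2$ in \eqref{eq:mean} gives $\avg_e\E z_e\to r$. Lemma~\ref{lem:entropy} and \eqref{eq:convex} then give $\avg_e\E(z_e-r)^2\to0$.

Take independent uniform variables $U_e\in[0,1]$ and go through $\V$ in order. Put $e$ in $G_\LT$ if $U_e\le pz_e$, and in $G(n,q)$ if $U_e\le pr$. Both graphs have the correct law. The expected number of pairs on which they differ is $p\sum_e\E|z_e-r|=o(n^2p)$.

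In particular $\E\|G_\LT-G(n,q)\|_\square=o(p)$. For fixed $\delta>0$, Bernstein's inequality and a union bound over $S,T\subseteq[n]$ give $\P(\|G(n,q)-q\|_\square>\delta p)\le4^n\ee^{-\Omega(n^2p)}$. This tends to $0$ when $np\to\infty$, and the triangle inequality finishes the proof.
\end{proof}

\section{Discussion: extension to the whole replica symmetric phase}\label{sec:discussion}

Condition \eqref{eq:range} depends on $H'$ only through its number of edges, and for a particular graph the constant may stay optimal for smaller $\eta$. We close by showing that any such information can be used in place of Section~\ref{sec:stability}. A graphon is a symmetric measurable function $U\colon[0,1]^2\to[0,1]$, and $t(H',U)$ denotes its homomorphism density.

\begin{proposition}\label{prop:phase}
Theorem~\ref{thm:main} and Corollary~\ref{cor:cut} remain true if \eqref{eq:range} is replaced by the following assumption: for some $s\in(0,r)$, every graphon $U$ with $t(H',U)\le s^k$ satisfies $\int h(U)\ge h(s)$.
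\end{proposition}

This covers every $\eta$ above the critical point found in \cite{Chin26}. It also covers every $\eta\in(0,1)$ when $H'$ has the Sidorenko property $t(H',U)\ge(\int U)^k$. The proof uses the scaling identity
\begin{equation}\label{eq:scale}
h(\theta x)-h(\theta r)=\theta\bigl(h(x)-h(r)\bigr)+(x-r)\,\theta\log\theta,
\end{equation}
which was observed by Zhao \cite{Zhao} and is central to \cite{Chin26}.

\begin{proof}
Only Lemma~\ref{lem:marginals} needs a new proof. Let $\rho=\avg_e\E y_e$, so that $\avg_e\E x^i_e=(1-\alpha)^i\rho$. By \eqref{eq:entropy} and \eqref{eq:convex}, and since $\log r<0$, it suffices to show that $\rho\le r+o(1)$.

We first find a single vector $x^j$ that nearly satisfies the lower tail constraint. Put $a_i=\avg_e\E[(x^i_e)^2]\in[0,1]$. For fixed $i\le i'$, \eqref{eq:cond} gives $\E[x^{i'}_e\mid\F_i]=(1-\alpha)^{i'-i}x^i_e$, and hence
\[
0\le\avg_e\E(x^{i'}_e-x^i_e)^2=a_{i'}-a_i+o(1).
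\]
Fix an integer $M\ge1$. Some $j\in\{k,2k,\dots,Mk\}$ has $a_{j+k}-a_j\le1/M$, and then $\avg_e\E|x^{j+i}_e-x^j_e|\le M^{-1/2}+o(1)$ for $1\le i\le k$. Let $Z$ be the indicator of the event $t_{H'}(x^j)>\eta$. Since $Z$ is $\F_j$-measurable, the proof of Lemma~\ref{lem:sample} applies unchanged with $Zw_\varphi$ in place of $w_\varphi$. It gives
\[
\E\bigl[Z\,t_{H'}(x^{j+1},\dots,x^{j+k})\bigr]=\E\bigl[Z\,t_{H'}(y)\bigr]+o(1)\le\eta\,\E Z+o(1).
\]
Therefore $\E(t_{H'}(x^j)-\eta)_+\le kM^{-1/2}+o(1)$. Letting $M\to\infty$ slowly enough, we obtain indices $j$ with $j\alpha\to0$ and $\E(t_{H'}(x^j)-\eta)_+\to0$.

Let $U$ be the step graphon with $n$ equal parts that has the values $x^j_e$ off the diagonal blocks and $0$ on them. Then $t(H',U)=t_{H'}(x^j)+O(1/n)$, so $R\coloneqq\max\{r,t(H',U)^{1/k}\}\to r$ in probability. The assumption applies to $(s/R)U$ and gives $\int h((s/R)U)\ge h(s)$. Put $\theta=s/r<1$. By the uniform continuity of $h$,
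\[
\avg_e\E h(\theta x^j_e)\ge h(\theta r)-o(1).
\]
Combining this with \eqref{eq:scale} and \eqref{eq:entropy} gives $(\rho-r)\,\theta\log\theta\ge-o(1)$. Since $\log\theta<0$, we conclude that $\rho\le r+o(1)$.
\end{proof}

\end{document}
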